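# Mœglin's theorem on induction from Speh representations, via a Clifford algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short local proof of Mœglin's decomposition of $u\times\dots\times u\rtimes\pi$, where $u$ is a Speh representation and $\pi$ lies in an Arthur packet of a $p$-adic symplectic or orthogonal group. We also prove her irreducibility theorem in bad parity. The main observation is that the recursion defining the discrete packets is the formula for a wedge product in a Clifford algebra. The decomposition then says that the square of a volume element is, up to sign, a Gram determinant.

## 1. Introduction

Fix a $p$-adic field and a Witt tower of symplectic, odd special orthogonal or full even orthogonal groups, not necessarily quasi-split. As in [M, 1.4], we take as given the classification of discrete series by Jordan blocks and signs (see [MT, Ar, MR]).

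Let $\rho$ be a unitary cuspidal representation of a general linear group, and let $a,b\ge1$. Put $A=\frac{a+b}2-1$ and $B=\frac{|a-b|}2$. Let $\zeta$ be the sign of $a-b$, with $\zeta=+$ if $a=b$. We call $\mathfrak b=(\rho,\zeta,[B,A])$ a *block*. Its interval $[B,A]=\{B,B+1,\dots,A\}$ has $m=\min(a,b)$ points, and its Speh representation is $u_{\mathfrak b}=Sp(b,St(\rho,a))$.

The block has *good parity* if $\rho\otimes[a]\otimes[b]$ is self-dual of the same type as the dual group, and *bad parity* otherwise. This depends only on $\rho$ and on $B$ modulo $\mathbb Z$. A *parameter* $\psi$ will mean an Arthur parameter of good parity, with its blocks listed so that, for each $\rho$, the numbers $B$ do not decrease. The orders used in [M] have this property.

A *label* of a block is an alternating word $\lambda$ in the letters $+,-$ of length $m-2\ell$, where $\ell\ge0$. There are $m+1$ labels. Mœglin writes a label as $(\ell,\eta)$, where $\eta$ is the first letter. The reversed word $\lambda^*$ is then $(\ell,(-1)^{A-B}\eta)$. The *sign* of a label is the product of its letters.

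A *labelling* $\Lambda$ of $\psi$ gives each block a label, the product of all the signs being prescribed by the tower. Mœglin attaches to it a possibly zero representation $\pi(\psi,\Lambda)$, whose definition is recalled in §3.

**Theorem** (Mœglin [M, Introduction, 4.5 and §6]). *Let $\pi=\pi(\psi,\Lambda)\ne0$. Let $\mathfrak b$ be a block of good parity, and put $u=u_{\mathfrak b}$.*

**(A)** *Let $k\ge1$, and insert $2k$ consecutive copies of $\mathfrak b$ in $\psi$ at any place allowed by the order. Then*
$$u^{\times k}\rtimes\pi\ \cong\ \bigoplus_\lambda\pi(\psi+2k\mathfrak b;\ \Lambda,\lambda,\lambda^*,\dots,\lambda,\lambda^*),$$
*where $\lambda$ runs over the labels of $\mathfrak b$. The nonzero summands are irreducible and pairwise non-isomorphic. In particular, the length is at most $\min(a,b)+1$.*

**(B)** *If $\mathfrak b$ occurs in $\psi$, then $u^{\times k}\rtimes\pi$ is irreducible. If the insertion directly follows a copy of $\mathfrak b$ labelled $\nu$, the nonzero summand is the one with $\lambda=\nu^*$.*

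**(C)** *For every $\mathfrak b$ of good parity, the length $\min(a,b)+1$ is attained for some $\pi$.*

**(D)** *If $\mathfrak b_1,\dots,\mathfrak b_r$ have bad parity, then $u_{\mathfrak b_1}\times\dots\times u_{\mathfrak b_r}\rtimes\pi$ is irreducible.*

The members of general Arthur packets are the representations in (D). Since unitary Speh representations commute, the decomposition in (A) and the irreducibility in (B) pass to them.

### Earlier proofs

Mœglin's proof has three long parts:

- a case-by-case vanishing criterion for Jacquet modules [M, 3.3–3.4];
- an analysis of socles, followed by a reduction to unitary representations through generalized Aubert involutions [M, 4.1–4.4];
- a second such reduction in bad parity [M, §6].

Xu [X2, X3] expounded the construction and decided which labellings give nonzero representations. For split groups, Atobe [At] gave the decomposition in terms of extended multi-segments. He takes semisimplicity and multiplicity one from Arthur's endoscopic classification.

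For (D), both [X3] and [At] quote [M], and the recent metaplectic version [Ch] follows the argument of [M, §6]. Lapid and Tadić [LT] treat one ladder representation induced with a cuspidal representation. I know of no local proof of the whole theorem other than Mœglin's.

### What is new

The theorem is Mœglin's, and so is the plan of first moving the blocks far apart and then lowering them. The following steps are new.

1. A Clifford algebra identity computes the induced representation exactly in the Grothendieck group (§4). Multiplicity one, and hence semisimplicity, follow at once. No analysis of socles or reduction to unitary representations is needed.
2. The relation between the two new labels is read off from the cuspidal support (§5). Part (B) follows by inserting the new blocks on either side of the old one (§6). The vanishing criterion [M, 3.1] becomes a corollary instead of an ingredient.
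3. Lowering is controlled by the Serre relations among Jacquet functors (§3).
4. Bad parity is settled by counting lengths (§8).

We use no result proved in [M], and no unitarity or endoscopic identity for Arthur packets. The quoted facts about packets concern only parameters with disjoint intervals. They belong to the earlier theory on which the definition of $\pi(\psi,\Lambda)$ rests.

## 2. Notation and quoted results

### Jacquet operators

Let $\mathcal R$ be the sum of the Grothendieck groups of the tower, tensored with $\mathbb Q$. Write $X\le Y$ if $Y-X$ is effective. For a cuspidal representation $\sigma$ of a general linear group, $\sigma\otimes\mathrm{Jac}_\sigma X$ denotes the $\sigma$-isotypic part of the semisimplified Jacquet module of $X$.

The pair $(\rho,\zeta)$ is always that of the block under discussion. Put $J_x=J_x^\rho=\mathrm{Jac}_{\rho|\cdot|^{\zeta x}}$. Let $d_{p,q}=d^\rho_{p,q}$ be the unique irreducible subrepresentation of
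$$\rho|\cdot|^{\zeta p}\times\rho|\cdot|^{\zeta(p-1)}\times\dots\times\rho|\cdot|^{-\zeta q}.$$
Set $d_{p,q}=1$ if $p+q=-1$, and $d_{p,q}=0$ if $p+q<-1$. The following facts are standard; see [MT, LT, X1].

**(J1) Frobenius reciprocity.** Let $X$ be irreducible. If $X\hookrightarrow\sigma_1\times\dots\times\sigma_k\rtimes Y$ with the $\sigma_i$ cuspidal, then $\mathrm{Jac}_{\sigma_k}\cdots\mathrm{Jac}_{\sigma_1}X$ shares a constituent with $Y$. Conversely, if this Jacquet module is nonzero, there is such an embedding with $Y$ irreducible.

**(J2) Leibniz rule.** In $\mathcal R$ we have $\tau\rtimes X=\tau^\vee\rtimes X$, and
$$J_x^{\rho'}(d_{p,q}\rtimes X)=d_{p,q}\rtimes J_x^{\rho'}X+\mathbf 1_{\rho'=\rho,\,x=p}\;d_{p-1,q}\rtimes X+\mathbf 1_{\rho'=\rho^\vee,\,x=q}\;d_{p,q-1}\rtimes X.$$

**(J3) Highest derivatives** [Ja, Lemma 3.1.3]. Let $X$ be irreducible and $x\ne0$. If $J_x^kX\ne0=J_x^{k+1}X$, then $J_x^kX/k!$ is irreducible and determines $X$.

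**(J4) Duality** [MVW]. Let $\tau,\pi,X$ be irreducible. Then $X$ embeds in $\tau\rtimes\pi$ if and only if it is a quotient of $\tau^\vee\rtimes\pi$. Hence, if $\tau\cong\tau^\vee$ and $\tau\rtimes\pi$ has no repeated constituent, every irreducible subrepresentation splits off. In that case $\tau\rtimes\pi$ is semisimple (as in [M, 4.3]).

**(J5) Serre relations.** Operators with different $\rho$ commute. Moreover, $[J_x,J_y]=0$ if $|x-y|\ne1$, and $[J_x,[J_x,J_{x\pm1}]]=0$.

These relations are familiar from the work of Ariki and Grojnowski on affine Hecke algebras. By transitivity of Jacquet functors, it suffices to check them in the Grothendieck ring of the general linear groups. There the operators are derivations, and the relations are evident on the generators $d_{p,q}$.

### Speh representations

For $P=\{p_1<\dots<p_m\}$ and $Q=\{q_1>\dots>q_m\}$, put $D(P,Q)=\det(d_{p_i,q_j})$.

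**(S1) Tadić's formula** (see [LM1]). If $\mathfrak b$ has interval $P$, then $u_{\mathfrak b}=D(P,P)$.

**(S2)** [LM2, Corollary 6.10]. Take two twists of Speh representations, for instance segment or cuspidal representations. Their cuspidal supports, viewed as sets, are segments. If these segments are not linked, the product is irreducible, so the two factors commute. This holds in particular for nested supports.

View a finite set $P$ as a configuration of *beads*. Let $f_x$ move a bead from $x$ to $x-1$, giving $0$ if $x$ is empty or $x-1$ is occupied. This is the action of an elementary matrix on the standard basis of an exterior power. By (J2), $J_x^{\rho'}(D(P,Q)\rtimes X)$ is the sum of:

- $D(P,Q)\rtimes J_x^{\rho'}X$;
- $D(f_xP,Q)\rtimes X$, if $\rho'=\rho$;
- $D(P,f_xQ)\rtimes X$, if $\rho'=\rho^\vee$.

We call this the *bead rule*.

For $P=[B,A]$ and $T\ge0$, the operator $J_{P+T\to P}$ consists of the rounds $t=T,T-1,\dots,1$. Round $t$ applies $J_{B+t},J_{B+t+1},\dots,J_{A+t}$ in this order. The corresponding product of the $f_x$ moves $P+T$ to $P$.

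### Discrete packets

Call a parameter *discrete* if, for each $\rho$, its intervals are disjoint. This is Mœglin's "discrete diagonal restriction". The following facts are from [Mo1] and [Mo2, §§2–4]; see also [X2, §§6–8]. Let $\psi$ be discrete and let $[B,A]$ be one of its blocks.

**(D1)** The $\pi(\psi,\Lambda)$ are irreducible and pairwise non-isomorphic. If the label $\lambda$ of $[B,A]$ has $\ell=0$, splitting the block into singletons labelled by the letters of $\lambda$ does not change the representation. If $\ell>0$, then
$$\pi(\psi,\Lambda)\hookrightarrow d_{B,A}\rtimes\pi(\psi^-,\Lambda).$$
Here $\psi^-$ has $[B+1,A-1]$ in place of $[B,A]$, labelled by the same word. Empty blocks are omitted.

**(D2)** Suppose all blocks are singletons. If every $\zeta$ is $+$, then $\pi(\psi,\Lambda)$ is the discrete series with Jordan blocks $(\rho,2B+1)$ and signs $\Lambda$. Changing the $\zeta$'s does not change the cuspidal support. Changing all of them to $-$ gives the Aubert dual packet.

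**(D3)** The Jacquet modules satisfy:

- (a) $\mathrm{Jac}_\sigma^2\,\pi(\psi,\Lambda)=0$ for every cuspidal $\sigma$. Also $\mathrm{Jac}_\sigma\pi(\psi,\Lambda)=0$ unless $\sigma=\rho|\cdot|^{\zeta B}$ for some block.
- (b) If $B\ge1$ and lowering $[B,A]$ by one gives a discrete parameter $\psi'$, then $J_A\cdots J_{B+1}J_B\,\pi(\psi,\Lambda)=\pi(\psi',\Lambda)$.
- (c) If $A>B$, then $J_{-A}\cdots J_{B-1}J_B\,\pi(\psi,\Lambda)$ is $\pi(\psi^-,\Lambda)$ when $\ell>0$, and is $0$ when $\ell=0$.

**(D4) The defining recursion** ([Mo2, §2], [X2, Definition 7.1]). Let $\pi(\psi,\epsilon)$ be the sum of the $\pi(\psi,\Lambda)$ whose labels have prescribed signs $\epsilon$. We display only the blocks that change, with their signs as exponents. For $m=A-B+1\ge2$,
$$\begin{aligned}\pi([B,A]^\epsilon)={}&\sum_{C=B+1}^A(-1)^{A-C}\,d_{B,C}\rtimes J_C\cdots J_{B+2}\,\pi([B+2,A]^\epsilon)\\&+(-1)^{\lfloor m/2\rfloor}\sum_{\eta=\pm}\eta^m\epsilon^{m-1}\,\pi(\{B\}^{\eta\epsilon},[B+1,A]^\eta).\end{aligned}$$
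No $J$ is applied when $C=B+1$. For $m=2$, the first sum is present only when $\epsilon=+$.

### Discrete series

We quote three facts from [MT]; see also [X1, MR]. Here $\zeta=+$. The *partial cuspidal support* is the classical-group component of the cuspidal support.

**(T1)** If $p<q$ are consecutive $\rho$-blocks of a discrete series $\pi$ with equal signs, then $\pi\hookrightarrow d_{q,p}\rtimes\pi'$, where $\pi'$ has both blocks deleted.

The signs of the partial cuspidal support are obtained by repeating such deletions and then possibly deleting an initial $+$. We restate this as follows. Read the signs of the $\rho$-blocks in increasing order as an element $w_\rho$ of the infinite dihedral group generated by two involutions $+$ and $-$. Then the partial cuspidal support determines $w_\rho$ up to left multiplication by $+$.

**(T2)** If $(\rho,+,\{C\})$ has bad parity, no $\rho|\cdot|^x$ with $x\in C+\mathbb Z$ occurs in the cuspidal support of a discrete series.

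**(T3)** For such a block, $d_{C,C}\rtimes\pi_0$ is irreducible for every irreducible tempered $\pi_0$.

## 3. Lowering blocks

Let $\psi$ have intervals $P_i=[B_i,A_i]$, for $1\le i\le r$. Choose translates $\tilde P_i=P_i+T_i=[\tilde B_i,\tilde A_i]$, with $T_i\ge0$, that are disjoint and increasing for each $\rho$. They form a discrete parameter $\tilde\psi$. Mœglin's definition is
$$X_0=\pi(\tilde\psi,\Lambda),\qquad X_i=J_{\tilde P_i\to P_i}X_{i-1},\qquad\pi(\psi,\Lambda)=X_r.$$
By (D3b) and (J5), the result does not depend on the $T_i$. So we may take $\tilde\psi$ to be *spread*, meaning that the $\tilde P_i$ are far from each other and far above all the $P_j$.

**Lemma 1.** *Let $c_1,\dots,c_k$ be distinct points of $[B+1,N]$. Suppose $X\in\mathcal R$ is killed by each $J_{c_i}^2$, and by $J_x$ for every other $x\in[B+1,N]$. Let the $f_x$, for $x\in[B+1,N]$, act by the Leibniz rule on*
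$$v=[c_1,N]\otimes\dots\otimes[c_k,N].$$
*If a noncommutative polynomial in the $f_x$ kills $v$, then the same polynomial in the $J_x$ kills $X$.*

*Proof.* The $f_x$ generate a Lie algebra $\mathfrak n$ of strictly triangular matrices. By (J5) and Serre's theorem, $f_x\mapsto J_x$ defines a representation of $\mathfrak n$. The vector $v$ is a highest weight vector in a finite-dimensional representation of $\mathfrak{sl}_{N-B+1}$. Its weight is the sum of the fundamental weights indexed by the $c_i$. Its annihilator in $U(\mathfrak n)$ is therefore the left ideal generated by the $f_{c_i}^2$ and the other $f_x$ [Hu, §21.4]. ∎

The statement of the next lemma is essentially [M, 2.1–2.2].

**Lemma 2.** *Let $\tilde\psi$ be spread.*

1. *Each $\pi(\psi,\Lambda)$ is irreducible or zero. If it is nonzero, it determines $\Lambda$.*
2. *Suppose $|y|>B_j$ for all $\rho$-blocks with $j\le i$. Then $\mathrm{Jac}_{\rho|\cdot|^y}^2X_i=0$. Moreover, $\mathrm{Jac}_{\rho|\cdot|^y}X_i=0$ unless $y=\zeta_j\tilde B_j$ for a $\rho$-block with $j>i$.*

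*Proof.* We use induction on $i$, starting from (D1) and (D3a). By (2) for $X_{i-1}$, Lemma 1 applies to $X_{i-1}$ on $[B_i+1,\tilde A_i]$, with $v=\tilde P_i$.

Every $f_x^2$ vanishes on an exterior power. So each factor $J_x$ of $J_{\tilde P_i\to P_i}$ is applied to an element killed by $J_x^2$, and $x>0$. By (J3), $X_i$ is zero, or is irreducible and determines $X_{i-1}$. This gives (1).

The configuration $P_i$ is killed by all these $f_x$. Hence $J_xX_i=0$ for $x\in[B_i+1,\tilde A_i]$. Every other operator in (2) commutes with $J_{\tilde P_i\to P_i}$, except $J_{\tilde A_i+1}$.

This last operator commutes with everything applied so far except the first round of $J_{\tilde P_i\to P_i}$. That round commutes with the lowering of the earlier blocks, so we may apply it first, directly to $X_0$. The result is killed by $J_{\tilde A_i+1}$, by (D3b) and (D3a). ∎

## 4. The Clifford identity

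In this section and the next, fix $(\rho,\zeta)$ and an interval $W=[L,N]$ of good parity, with $L>0$ and at least $2m$ points. Let $P_1$ and $P_2$ consist of its first and last $m$ points. Put
$$J=J_{P_2\to P_1},\qquad u_1=D(P_1,P_1).$$
Let $\psi_0$ be a discrete parameter whose $\rho$-intervals avoid $[L-1,N+1]$. All blocks added inside $W$ have the fixed pair $(\rho,\zeta)$.

**Proposition 3.** *For every choice of signs $\epsilon_0$ on $\psi_0$,*
$$u_1\rtimes\pi(\psi_0,\epsilon_0)=\sum_{\epsilon=\pm}J\,\pi(\psi_0,\epsilon_0;P_1^\epsilon,P_2^\epsilon).$$

*Proof.* **The recursion.** Define $s_0=1$ and $s_n=(-1)^{\lfloor n/2\rfloor}s_{n-1}$. Then $s_n=(-1)^{n-1}s_{n-2}$. For intervals $Q_1<\dots<Q_k$ in $W$ of even total size, put
$$\Theta(Q_1,\dots,Q_k)=\sum_{\epsilon_1\cdots\epsilon_k=+}\Big(\prod_is_{|Q_i|}\,\epsilon_i^{|Q_i|-1}\Big)\,\pi(\psi_0,\epsilon_0;Q_1^{\epsilon_1},\dots,Q_k^{\epsilon_k}).$$
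With these weights, (D4) becomes, for $q>p$,
$$\begin{aligned}\Theta(\dots,[p,q],\dots)={}&\Theta(\dots,\{p\},[p+1,q],\dots)\\&+\sum_{c=p+1}^q(-1)^{c-p}\,d_{p,c}\rtimes J_c\cdots J_{p+2}\,\Theta(\dots,[p+2,q],\dots).\end{aligned}\tag{1}$$

**The algebra.** Let $S$ be the polynomial ring over $\mathbb Q$ in variables $t_{p,q}=t_{q,p}$, for $p,q\in W$. Let $\mathrm{Cl}$ be the Clifford algebra over $S$ with generators $e_p$ and relations
$$e_pe_q+e_qe_p=2t_{p,q}.$$
The monomials $e_{p_1}\cdots e_{p_k}$ with $p_1<\dots<p_k$ form an $S$-basis. For $x\in[L+1,N]$, the formulas
$$\partial_xe_p=\mathbf 1_{x=p}\,e_{p-1},\qquad\partial_xt_{p,q}=\mathbf 1_{x=p}\,t_{p-1,q}+\mathbf 1_{x=q}\,t_{p,q-1}$$
respect the relations, so they define a derivation $\partial_x$ of $\mathrm{Cl}$.

Let $t_{p,q}$ act on $\mathcal R$ by $X\mapsto d_{p,q}\rtimes X$. This is symmetric in $p,q$, because $d_{p,q}^\vee=d_{q,p}$. Define an $S$-linear map
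$$\Phi:\mathrm{Cl}^{\mathrm{even}}\to\mathcal R,\qquad\Phi(e_{p_1}\cdots e_{p_k})=\Theta(\{p_1\},\dots,\{p_k\})\quad(p_1<\dots<p_k).$$

We claim that $J_x\Phi=\Phi\partial_x$. By (J2), it suffices to check this on a basis monomial. If $e_x$ does not occur, both sides vanish by (D3a). If $e_x$ occurs and $e_{x-1}$ does not, the claim is (D3b). If both occur, apply $J_x$ to (1) with $[p,q]=[x-1,x]$. The left side is killed by (D3a), and we get
$$J_x\Theta(\dots,\{x-1\},\{x\},\dots)=d_{x-1,x-1}\rtimes\Theta(\dots).$$
This agrees with $\partial_x(e_{x-1}e_x)=e_{x-1}^2=t_{x-1,x-1}$, and proves the claim.

**Blocks are wedge products.** For $Q\subset W$, let $\omega_Q$ be the wedge product of the $e_p$, $p\in Q$, in increasing order. That is, $\omega_Q$ is the signed average of their products in all orders. Then $\partial_x$ acts on $\omega_Q$ as $f_x$ acts on $Q$. Chevalley's formula $e\wedge\omega=e\omega-\iota_e\omega$, where $\iota_e$ is contraction, gives
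$$\omega_{[p,q]}=e_p\,\omega_{[p+1,q]}+\sum_{c=p+1}^q(-1)^{c-p}\,t_{p,c}\,\partial_c\cdots\partial_{p+2}\,\omega_{[p+2,q]}.$$
This is the recursion (1). The derivations in it kill $\omega_Q$ whenever $Q$ is disjoint from $[p,q]$. Induction on $\sum(|Q_i|-1)$ therefore gives
$$\Theta(Q_1,\dots,Q_k)=\Phi(\omega_{Q_1}\cdots\omega_{Q_k}).$$

**The square.** The right side of the proposition is $J\,\Theta(P_1,P_2)$. Every $\partial_x$ kills $\omega_{P_1}$, so this equals $\Phi(\omega_{P_1}^2)$. By diagonalizing the quadratic form over the fraction field of $S$, we see that
$$\omega_{P_1}^2=(-1)^{m(m-1)/2}\det(t_{p,q})_{p,q\in P_1}.$$
The sign is that of reversing the order of the columns. Hence $\Phi(\omega_{P_1}^2)=D(P_1,P_1)\rtimes\pi(\psi_0,\epsilon_0)$. ∎

## 5. The labels

From now on, exponents on blocks denote labels.

**Proposition 4.** *For every labelling $\Lambda$ of $\psi_0$,*
$$u_1\rtimes\pi(\psi_0,\Lambda)=\sum_\lambda J\,\pi(\psi_0,\Lambda;P_1^\lambda,P_2^{\lambda^*}).$$

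*Proof.* By definition, the elements $J\pi(\psi_0,\Lambda';P_1^\lambda,P_2^\mu)$ are the representations attached to $\psi_0$ with two copies of $P_1$ added. By Lemma 2, the nonzero ones are irreducible and distinct. So Proposition 3 shows that $u_1\rtimes\pi(\psi_0,\Lambda)$ has no repeated constituent. It is therefore semisimple, by (J4).

Let $X=J\Pi$ be one of its constituents, where $\Pi=\pi(\psi_0,\Lambda';P_1^\lambda,P_2^\mu)$. By Proposition 3, it suffices to prove that $\Lambda'=\Lambda$ and $\mu=\lambda^*$. Let $\tau$ be the product of the cuspidal representations removed by $J$. By (J1) and semisimplicity,
$$\Pi\hookrightarrow\tau\rtimes X\hookrightarrow\tau\times u_1\rtimes\pi(\psi_0,\Lambda).\tag{2}$$

**Proof that $\Lambda'=\Lambda$.** We use induction on the sum of the numbers $A-B$ over the blocks of $\psi_0$. If all blocks are singletons, labels are signs, and Proposition 3 gives the result. Otherwise choose a block with $A>B$ and consider its label in $\Lambda$.

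If $\ell=0$, split the block into singletons. By (D1), Proposition 3 and induction, $X=J\pi(\psi_0,\Lambda;P_1^{\lambda'},P_2^{\mu'})$ for some $\lambda',\mu'$. Lemma 2 then gives $\Lambda'=\Lambda$.

If $\ell>0$, let $\delta$ be the representation $d_{B,A}$ attached to this block. Since the $\rho$-intervals of $\psi_0$ avoid $[L-1,N+1]$, (S2) shows that $\delta$ commutes with $u_1$ and with each factor of $\tau$. So (2) and (D1) give
$$\Pi\hookrightarrow\delta\times\tau\times u_1\rtimes\pi(\psi_0^-,\Lambda).$$
By (J1) and (D3c), the label of the block in $\Lambda'$ also has $\ell>0$, and $J\pi(\psi_0^-,\Lambda';P_1^\lambda,P_2^\mu)$ is a constituent of $u_1\rtimes\pi(\psi_0^-,\Lambda)$. By induction, $\Lambda'=\Lambda$.

**Proof that $\mu=\lambda^*$.** By (2), $\Pi$ and $\pi(\psi_0,\Lambda)$ have the same partial cuspidal support. By (D1) and (D2), we may apply (T1) to them, taking for $w_\rho$ the concatenation of the labels. The two words have the form $w\lambda\mu w'$ and $ww'$. Their lengths have the same parity, so they are equal in the dihedral group. Thus $\lambda\mu=1$. Since $\lambda$ and $\mu$ are reduced words, $\mu=\lambda^*$. ∎

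## 6. Proof of (A) and (B)

**Part (A) for $k=1$.** Let $P=[B,A]$ be the interval of $\mathfrak b$. Choose a spread parameter for $\psi+2\mathfrak b$. Let $P_1<P_2$ be the translates of the two new blocks, and let $W=[L,N]$ be the smallest interval containing them. The remaining blocks form a spread parameter $\tilde\psi$ for $\psi$.

Write $J_<$ and $J_>$ for the operators lowering the blocks before and after the insertion. Put
$$Y=J_<\,\pi(\tilde\psi,\Lambda),\qquad Z=\sum_\lambda J_<\,\pi(\tilde\psi,\Lambda;P_1^\lambda,P_2^{\lambda^*}).$$
The operator $J_<$ commutes with $J$ by (J5), and with induction by $u_1$ by the bead rule. So Proposition 4 gives
$$u_1\rtimes Y=JZ.\tag{3}$$

Let $K$ be obtained from $J_{P_1\to P}$ by replacing each $J_x$ by $J_x^2/2$. On a pair of configurations, $f_x^2/2$ acts as $f_x\otimes f_x$. Thus $K$ moves both configurations at once. By Lemma 2, $J_xY=0$ for $x\in[B+1,N]$. The bead rule therefore gives
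$$K(u_1\rtimes Y)=u\rtimes Y.\tag{4}$$

Next we claim that
$$KJZ=J_{P_2\to P}\,J_{P_1\to P}\,Z.\tag{5}$$
By Lemma 2, Lemma 1 applies to $Z$ on $[B+1,N]$, with $v=W\otimes P_2$. So we may check (5) on $v$. Put $W'=P\cup(W\setminus P_1)$. The left side acts by
$$W\otimes P_2\ \mapsto\ W\otimes P_1\ \mapsto\ W'\otimes P.$$
On the right side, the first operator gives $W'\otimes P_2$. The second then gives $W'\otimes P$ by making all its moves in the second factor. Any term it produces has this same weight, so has two beads on each point of $P$. The second factor of such a term must therefore be $P$, and reaching $P$ uses all the moves. So there is no other term, and (5) holds.

Combining (3), (4) and (5) gives $u\rtimes Y=J_{P_2\to P}J_{P_1\to P}Z$. Now apply $J_>$. Its $\rho$-exponents have absolute value greater than $B$, so it commutes with induction by $u$. We obtain
$$u\rtimes\pi=\sum_\lambda\pi(\psi+2\mathfrak b;\Lambda,\lambda,\lambda^*).\tag{6}$$
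By Lemma 2, the nonzero terms are irreducible and distinct. By (J4), $u\rtimes\pi$ is their direct sum.

**Part (B) for $k=1$.** Suppose $\psi$ contains a copy of $\mathfrak b$ labelled $\nu$. Apply (6) twice, inserting the new pair first just before this copy and then just after it. The ordered parameter $\psi+2\mathfrak b$ is the same in both cases.

By Lemma 2, each constituent of $u\rtimes\pi$ has a unique labelling. On the three copies of $\mathfrak b$, this labelling must have both the form $(\mu,\mu^*,\nu)$ and the form $(\nu,\lambda,\lambda^*)$. So it is $(\nu,\nu^*,\nu)$, and there is exactly one constituent.

**General $k$.** Apply the case just proved repeatedly to each nonzero summand of (6), always inserting after the last new copy of $\mathfrak b$. Each step preserves irreducibility and appends the labels $\lambda,\lambda^*$. The resulting summands are distinct by Lemma 2. This proves (A) and (B). ∎

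**Corollary** (the vanishing criterion [M, 3.1]). *If $\pi(\psi,\Lambda)\ne0$ and two consecutive equal blocks are labelled $\nu,\mu$, then $\mu=\nu^*$.*

*Proof.* Apply (B) after each of the two blocks in turn. The labellings $(\nu,\nu^*,\nu,\mu)$ and $(\nu,\mu,\mu^*,\mu)$ give the same nonzero representation, so they are equal. ∎

## 7. Proof of (C)

By (B), it suffices to treat $k=1$. Aubert duality [Au] preserves lengths and exchanges $a$ and $b$. By (D2), we may therefore assume $\zeta=+$, provided we take $\pi$ to be a discrete series.

Choose $\pi$ with no $\rho$-block in $[B,N]$, where $N$ is large. We omit the blocks of $\pi$ from the notation. Take widely separated translates $P<P_1<P_2<P_3$ of $P=[B,A]$ inside $[B,N]$. For a label $\lambda$, put
$$\Pi_2=\pi(P^\lambda,P_1^{\lambda^*}),\qquad\Pi_4=\pi(P^\lambda,P_1^{\lambda^*},P_2^\lambda,P_3^{\lambda^*}).$$
We must show that $J_{P_1\to P}\Pi_2\ne0$. By (B),
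$$J_{P_2\to P}\,J_{P_1\to P}\,\Pi_4=u\rtimes\pi(P^\lambda,P_3^{\lambda^*})\ne0.$$
So it suffices to show that $\Pi_4\le\tau\rtimes\Pi_2$, where $\tau$ is a product of representations $d_{p,q}$ with $|p|,|q|\ge\min P_2$. Indeed, induction by such a $\tau$ commutes with $J_{P_1\to P}$.

By (D1), at the cost of such factors we may replace $P_2$ and $P_3$ by singletons whose signs spell $\lambda\lambda^*$. We delete these singletons in pairs, from the middle outwards. Let $\Pi$ be the current representation, let $p<q$ be the middle pair, and let $\Pi'$ have this pair deleted.

The two signs are equal. So (D1) and (T1) embed $\Pi$ in a representation $\delta_1\times\dots\times\delta_n\times d_{q,p}\rtimes\pi'$, where the segments $\delta_i$ come from $P$ and $P_1$. They commute with $d_{q,p}$, so $J_{\{q\}\to\{p\}}\Pi\ne0$. By (A) with $m=1$, this is a constituent of $d_{p,p}\rtimes\Pi'$. Hence (J1) gives
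$$\Pi\le d_{q,-q}\times\dots\times d_{p+1,-p-1}\times d_{p,p}\rtimes\Pi'.$$
All these factors are of the permitted kind. ∎

## 8. Proof of (D)

Removing two outer rows of the Speh representation, as in the next lemma, is an idea from [M, §6]. Here we apply it to every constituent, so that a count of lengths suffices.

**Lemma 5.** *Let $\mathfrak b=(\rho,\zeta,[B,A])$ have bad parity, and let $\pi'$ be irreducible. Suppose $B$ is positive and exceeds the absolute value of every exponent in the cuspidal support of $\pi'$. Then $u_{\mathfrak b}\rtimes\pi'$ is irreducible.*

*Proof.* By Aubert duality, we may assume $\zeta=+$. Put $u=u_{\mathfrak b}$ and $P=[B,A]$. We use induction on $m=|P|$, the case $m=0$ being trivial.

Let $m=1$. Embed $\pi'$ in its Langlands standard module $\Delta_1\times\dots\times\Delta_n\rtimes\pi_0$, with $\pi_0$ tempered. By (S2), both $u\rtimes\pi'$ and $u^\vee\rtimes\pi'$ embed in
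$$\Delta_1\times\dots\times\Delta_n\rtimes(u\rtimes\pi_0).$$
Here $u\rtimes\pi_0\cong u^\vee\rtimes\pi_0$ is irreducible and tempered, by (T3). So this standard module has an irreducible socle, which occurs in it only once. The socle is a subrepresentation of $u\rtimes\pi'$, and also a quotient by (J4). It therefore splits off, and $u\rtimes\pi'$ is irreducible.

Now let $m\ge2$, and let $X$ be any constituent of $u\rtimes\pi'$. The Langlands classification gives
$$X\hookrightarrow d^{\rho_1}_{p_1,q_1}\times\dots\times d^{\rho_n}_{p_n,q_n}\rtimes\pi_0,\qquad p_1-q_1\le\dots\le p_n-q_n\le0,$$
with $\pi_0$ a discrete series. Up to contragredients, the cuspidal support of $X$ has exactly two members whose exponent has absolute value at least $A$. They are $\rho|\cdot|^{-A}$ and $\rho^\vee|\cdot|^{-A}$. By (T2), they come from segments, and these segments have $q_i=A$.

Such a segment is not linked to any earlier one, because $j<i$ implies $q_j\le q_i$ and hence $p_j\le p_i$. So it can be moved to the front, and
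$$J_{-A}^{\rho_i}\cdots J_{p_i}^{\rho_i}\big(D(P,P)\rtimes\pi'\big)\ne0.$$
The last operator cannot act on $\pi'$. So a bead must travel from $P$ down to $-A-1$, which forces $p_i\ge B$. On the other hand, $J_x^{\rho_i}$ kills $D(P,P)\rtimes\pi'$ for $x>B$. Thus $p_i=B$, and all the operators are spent on that bead.

Since $B<A$, each such segment accounts for only one of the two extreme members. Hence, for some irreducible $Y$,
$$X\hookrightarrow d^\rho_{B,A}\times d^{\rho^\vee}_{B,A}\rtimes Y.$$
Put $E=(J_{-A}^{\rho^\vee}\cdots J_B^{\rho^\vee})(J_{-A}^\rho\cdots J_B^\rho)$. Let $c=2$ if $\rho\cong\rho^\vee$, and $c=1$ otherwise. The product of the two segments is irreducible, and its Jacquet module contains their tensor product $c$ times. Frobenius reciprocity gives $EX\ge cY$.

By the bead rule,
$$E(u\rtimes\pi')=c\,D(P',P')\rtimes\pi',\qquad P'=\{-A-1\}\cup[B+1,A].$$
The first row and the last column of this determinant each have one nonzero entry, a $1$ on the diagonal. So $D(P',P')=D([B+1,A-1],[B+1,A-1])$. By induction, $E(u\rtimes\pi')$ has length $c$. Every constituent $X$ contributes at least $c$ to this length, so there is only one constituent. ∎

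We now prove (D). Order the blocks so that $B_1\le\dots\le B_r$; their Speh representations commute by (S2). Translate their intervals $P_i$ to intervals $\tilde P_i=[\tilde B_i,\tilde A_i]$, with $0\ll\tilde P_1\ll\dots\ll\tilde P_r$. Applying Lemma 5 repeatedly shows that the representation induced from $\pi$ and the translated blocks is irreducible.

Lower the blocks in the order $1,\dots,r$. While block $i$ is being lowered, the class has the form $D(Q,Q)\rtimes Y$, where $Y$ is induced from $\pi$ and the other blocks. For $x\in[B_i+1,\tilde A_i]$, both $J_x^\rho$ and $J_x^{\rho^\vee}$ kill $Y$. Indeed, they move no bead of the other blocks, and $\pi$ has no cuspidal support of bad parity, by (D1), (D2) and (T2).

Consider one move $f_x$ on the way from $\tilde P_i$ to $P_i$. If $\rho\cong\rho^\vee$, apply $J_x^2/2$; by the bead rule, $J_x^3$ kills the class. Otherwise apply $J_x^\rho$ and then $J_x^{\rho^\vee}$; the square of each kills the class to which it is applied. In both cases the result is $D(f_xQ,f_xQ)\rtimes Y$, and by (J3) it is irreducible or zero.

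At the end we reach the class of $u_{\mathfrak b_1}\times\dots\times u_{\mathfrak b_r}\rtimes\pi$. It is nonzero, so it is irreducible. ∎
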